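\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lnorm}[1]{[\![#1]\!]}

\title[Semilinear damped wave equation]{Existence of solutions to the semilinear
damped wave equation with non-$L^2$ slowly decaying data: general powers and
comparison with the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove small data global existence for the semilinear damped wave equation
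with a real power $p\ge1+2r/n$, for data whose local Sobolev norms decay like an
$L^r$ function, $1<r<\infty$, and more generally under a critical Morrey
condition. Every real power is allowed when $n\le9$, and every polynomial power
in all dimensions. The result follows from a two-sided comparison of the
lifespan with that of the semilinear heat equation. For a class of positive data
of size $|x|^{-k}$, the critical exponent and the order of the lifespan are
determined for all $n$ and $p$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the initial value problem
\begin{equation}\label{eq:ndw}
\begin{cases}
\partial_t^2u-\Delta u+\partial_tu=\cN(u),& t>0,\ x\in\R^n,\\
u(0,x)=u_0(x),\quad \partial_tu(0,x)=u_1(x),& x\in\R^n,
\end{cases}
\end{equation}
where $n\ge1$, the unknown $u$ is real-valued, and
\[
\cN(u)=\pm|u|^p\quad\text{or}\quad\cN(u)=\pm|u|^{p-1}u,\qquad p\in(1,\infty).
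\]
Our purpose is to show that, for data which need not lie in $L^2(\R^n)$, the
existence of global solutions is governed by the semilinear heat equation.

The study of \eqref{eq:ndw} goes back to Matsumura \cite{Ma}. For rapidly
decaying data, Todorova and Yordanov \cite{TY} and Zhang \cite{Zh} showed that
the critical power is the Fujita exponent $1+2/n$ of \cite{Fu}; see also
\cite{HKN}. For data in $L^2\cap L^r$ with $1<r\le2$ it becomes $1+2r/n$, as
was proved under various restrictions by Nakao and Ono \cite{NO}, Ikehata and
Ohta \cite{IO}, and Ikeda, Inui, Okamoto and Wakasugi \cite{IIOW}. This agrees
with Weissler's theorem \cite{We} for the heat equation.

Much less is known when $r>2$. Narazaki and Nishihara \cite{NN} treated data of
size $|x|^{-k}$ for $n\le3$ and $p>1+2/k$. A result of Narazaki in modulation
spaces, for polynomial nonlinearities, is discussed in \cite[Section 1]{IIOW}.
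The closest work to ours is that of Ikeda, Inui and Wakasugi \cite{IIW}. They
conjectured that $1+2r/n$ remains critical for $r>2$. They proved global
existence for $\cN(u)=u^p$ with an \emph{integer} $p\ge1+2r/n$, assuming that
\begin{equation}\label{eq:IIW}
\|u_0\|_{\dot B^s_{2,2}\cap\dot B^0_{r,2}}
+\|u_1\|_{\dot B^{s-1}_{2,2}\cap\dot B^0_{r,2}}
\end{equation}
is small for a suitable $s\ge\frac n2-\frac1{p-1}$, and that the high
frequencies of $(u_0,u_1)$ are small in
$\dot B^\beta_{r,2}\times\dot B^{\beta-1}_{r,2}$, where
$\beta=(n-1)(\frac12-\frac1r)$. The last condition compensates for the loss of
derivatives of the wave propagator in $L^r$. Non-integer powers were left for
later work.

Lifespans have been estimated for many specific classes of data. We refer to
\cite{LiZh,LaZh} for rapidly decaying data, to the survey \cite{CST} for
polynomial and logarithmic tails, and to \cite{DDI,Ka} for recent extensions at
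and below the Fujita exponent. We are not aware of an earlier result that
compares the lifespan with that of the heat equation for general profiles.

We now fix the setting. Let $\cD(t)$ be the Fourier multiplier with symbol
$e^{-t/2}\sin(t\sqrt{|\xi|^2-1/4})/\sqrt{|\xi|^2-1/4}$. Its kernel is supported
in $\{|x|\le t\}$, so it acts on all distributions. A \emph{solution} of
\eqref{eq:ndw} on $[0,T)$ is a function $u\in L^p_\loc([0,T)\times\R^n)$ such
that, for almost every $t$,
\begin{equation}\label{eq:sol}
u(t)=(\partial_t+1)\cD(t)u_0+\cD(t)u_1+\int_0^t\cD(t-\tau)\cN(u(\tau))\,d\tau
\end{equation}
as distributions on $\R^n$.

Fix $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and
write $\chi_x=\chi(\cdot-x)$. For a distribution $f$ and a pair $U=(f,g)$,
define the \emph{functions of $x$}
\[
[f]_s(x):=\|\chi_xf\|_{H^s},\qquad \lnorm{U}(x):=[f]_s(x)+[g]_{s-1}(x).
\]
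We put $\cH^s=H^s\times H^{s-1}$ and $U(t)=(u(t),\partial_tu(t))$. The data will
be measured by
\[
a:=\lnorm{(u_0,u_1)}.
\]

\begin{definition}\label{def:adm}
For $n=1$ let $s_*=\max\{0,\frac12-\frac1p\}$ and $\rho=p$. For $n\ge2$ let
\[
s_*=\max\Big\{\frac12,\ \frac n2-\frac2{p-1}\Big\},\qquad
\rho=\max\Big\{\frac{2(n+1)}{n-1},\ \frac{(n+1)(p-1)}2\Big\}.
\]
A number $s>s_*$ is \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(a)] $p$ is an integer and $\cN(u)=\pm u^p$;
\item[(b)] $s<p+\frac12$;
\item[(c)] $n\ge4$, $p\ge2$ and $s<p+1$.
\end{itemize}
\end{definition}

We begin with local existence, which requires no decay of the data.

\begin{theorem}\label{thm:lwp}
Let $s$ be admissible and $a\in L^\infty(\R^n)$. Then there are
$T_{\max}\in(0,\infty]$ and a solution $u$ of \eqref{eq:ndw} on $[0,T_{\max})$
which belongs to, and is unique in, $L^\rho_\loc([0,T_{\max})\times\R^n)$. It
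satisfies $U\in C([0,T_{\max});\cH^s_\loc)$. The function
$\|\lnorm{U(t)}\|_{L^\infty}$ is locally bounded on $[0,T_{\max})$, and it tends
to infinity as $t\to T_{\max}$ if $T_{\max}<\infty$.
\end{theorem}

\begin{remark}\label{rem:adm}
An admissible $s$ exists for \emph{every} $p>1$ when $n\le9$. For $n\le3$ this
is clear from (b). For $4\le n\le9$, put $y=p-1$; use (b) and $y+2/y>3$ if
$y<1$, and (c) and $y+2/y>5/2$ if $y\ge1$. When $n\ge10$, an admissible $s$
exists in case (a), and also whenever $p\le1+\frac4{n-3}$ or $p\ge\frac n2-1$.
\end{remark}

The next theorem is our improvement of the global result of \cite{IIW}.

\begin{theorem}\label{thm:gwp}
Let $s$ be admissible and $1<q\le p$. There is $\varepsilon_0>0$ such that, if
\begin{equation}\label{eq:Morrey}
M_q(a):=\sup_{x\in\R^n,\,R\ge1}R^{\frac2{p-1}}
\Big(R^{-n}\int_{B_R(x)}a(y)^q\,dy\Big)^{1/q}\le\varepsilon_0,
\end{equation}
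then $T_{\max}=\infty$ and
$\lnorm{U(t)}\lesssim(e^{(4t+12)\Delta}a^q)^{1/q}$ on $\R^n$ for all $t\ge0$.

In particular, let $r\in(1,\infty)$ and $p\ge1+2r/n$. If $\|a\|_{L^r}$ is
sufficiently small, then the solution is global and
\begin{equation}\label{eq:decay}
\|\lnorm{U(t)}\|_{L^\ell}\lesssim
\langle t\rangle^{-\frac n2(\frac1r-\frac1\ell)}\|a\|_{L^r}
\qquad(r\le\ell\le\infty).
\end{equation}
\end{theorem}

\begin{remark}
(i) Theorem \ref{thm:gwp} covers all exponents and data of
\cite[Theorem 1.4]{IIW}, the global existence theorem of that paper. There
$p-1>4/n$, so $s\ge\frac n2-\frac1{p-1}>s_*$ for $n\ge2$. For $n=1$ the
hypotheses there give $s>\frac12-\frac1{2(p-1)}\ge s_*$. Moreover,
$\|a\|_{L^r}$ is bounded by a multiple of \eqref{eq:IIW}. Indeed, the high
frequencies contribute a function in $L^2\cap L^\infty\subset L^r$ to $a$, and
the low frequencies lie in $L^r$ together with all their derivatives.

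(ii) Besides allowing real powers, the theorem removes the condition in
$\dot B^\beta_{r,2}\times\dot B^{\beta-1}_{r,2}$. For $n\ge2$ it lowers the
regularity to any $s>1/2$ above the scaling exponent. No derivative of the data
has to be in $L^2$: one may take $\varepsilon\langle x\rangle^{-k}\cos x_1$
with $n/r<k\le n/2$. If $p>1+2/n$, then \eqref{eq:Morrey} with $q$ close to $1$
also admits the borderline tail $\varepsilon\langle x\rangle^{-2/(p-1)}$, which
is not in $L^{n(p-1)/2}$.
\end{remark}

Theorem \ref{thm:gwp} is a consequence of a comparison principle. For
$0\le g\in L^\infty(\R^n)$, let $T_H(g)\in(0,\infty]$ be the lifespan of the
mild $L^\infty$ solution of
\begin{equation}\label{eq:heat}
\partial_th-\Delta h=h^p,\qquad h(0)=g.
\end{equation}

\begin{theorem}\label{thm:comp}
\textup{(i)} Let $s$ be admissible. There are $A,C>0$, depending only on
$n,p,s$, such that for all data with $a\in L^\infty$,
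\[
T_{\max}\ge\tfrac14T_H(Aa)-1 .
\]
If $h$ solves \eqref{eq:heat} with $g=Aa$, then
$\lnorm{U(t)}\le Ch(4t+12)$ on $\R^n$ whenever $4t+12<T_H(Aa)$.

\textup{(ii)} Let $n\ge1$ and $p>1$ be arbitrary, and let $\cN(u)=|u|^p$. There
is $c_0=c_0(n,p)>0$ with the following property. Let $u_0,u_1$ be nonnegative
Radon measures, and put $\mu=e^{-|\cdot|}*(u_0+u_1)$. If \eqref{eq:ndw} has a
solution on $[0,T)$ with $T>3$, then $\mu$ is bounded and
\[
T\le2T_H(c_0\mu)+3 .
\]
\end{theorem}

\begin{remark}
(i) Let $s$ be admissible, $\cN(u)=|u|^p$, $u_0,u_1\ge0$, $a\in L^\infty$ and
$a\lesssim\mu$. The last condition holds for all nontrivial compactly supported
nonnegative data. It also holds for $u_0=u_1=\phi>0$ whenever
$|\partial^\alpha\phi|\le C_\alpha\phi$ for all $\alpha$. Then the lifespan for
the data $\varepsilon(u_0,u_1)$ satisfies
\[
\tfrac14T_H(C\varepsilon\mu)-1\le T_{\max}\le2T_H(\varepsilon\mu/C)+3
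\qquad(\varepsilon>0).
\]
Hence \eqref{eq:ndw} is globally solvable for small $\varepsilon$ \emph{if and
only if} \eqref{eq:heat} with $g=\varepsilon\mu$ is. Lifespan estimates for
\eqref{eq:heat}, such as those of Lee and Ni \cite{LN}, carry over to
\eqref{eq:ndw}.

(ii) By Theorem \ref{thm:comp} (ii) and Lemma \ref{lem:heat} (i) below, a global
solution with $\cN(u)=|u|^p$ and nonnegative data can exist only if
\[
\sup_{x\in\R^n,\,R\ge1}R^{\frac2{p-1}-n}\int_{B_R(x)}(u_0+u_1)\le C(n,p).
\]
So the power of $R$ in \eqref{eq:Morrey} is optimal. If $p<1+2r/n$, the data
$u_0=u_1=\varepsilon\langle x\rangle^{-k}$ with
$\frac nr<k<\min\{n,\frac2{p-1}\}$ have $a\in L^r$ and violate this bound for
every $\varepsilon>0$. Thus $1+2r/n$ is the critical exponent for every
$r\in(1,\infty)$ when $n\le9$, as conjectured in \cite{IIW}.
\end{remark}

For a class of positive data, admissibility can be dispensed with.

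\begin{theorem}\label{thm:pos}
Let $n\ge1$, $p>1$, $0<k<n$ and $\omega=\max\{0,1-\frac k2(p-1)\}$. There are
$L\ge1$ and $\eta,c,C>0$ such that the following holds. Let
$\phi(x)=\langle x/L\rangle^{-k}$ and $0<\varepsilon\le1$, and assume that
\[
[u_0-\varepsilon\phi]_{n+1}+[u_1-\varepsilon\phi]_n\le\eta\varepsilon\phi
\quad\text{on }\R^n .
\]
If $\varepsilon^{p-1}\langle T\rangle^\omega\le c$, then \eqref{eq:ndw} has a
solution on $[0,T)$, unique in $L^\rho_\loc$, and
\[
u(t,x)\sim\varepsilon(1+t+|x|^2)^{-k/2}.
\]
In particular, the solution is global if $p\ge1+2/k$ and
$\varepsilon^{p-1}\le c$. If $p<1+2/k$ and $\cN(u)=|u|^p$, there is no solution
on $[0,T)$ when $\varepsilon^{p-1}T^\omega>C$.
\end{theorem}

\begin{remark}
The conjecture of \cite{IIW} is not settled here for general data when
$n\ge10$ and no admissible $s$ exists. In that range we prove only Theorem
\ref{thm:comp} (ii) and Theorem \ref{thm:pos}; what is missing is the local
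theory. Also, since $a$ ignores signs, our theorems do not contain results that
exploit cancellation in the data, such as \cite{CR}.
\end{remark}

Let us describe the method. We measure regularity in $L^2$ on unit balls, where
no derivative is lost, and we measure decay through the dependence on the center
of the ball. The local norms of a linear solution turn out to be dominated
pointwise by a heat flow. Sampling a nonlinear solution at integer times then
gives a scalar recursive inequality, for which solutions of \eqref{eq:heat} are
majorants. In the other direction, the kernel of $\cD(t)$ is not positive for
$n\ge4$, but it dominates a heat kernel after convolution with a slowly varying
function. This gives the reverse inequality.

Several ingredients are known. The splitting of $\cD(t)$ into a wave part and a
heat part is due to Nishihara \cite{Ni} for $n=3$; see Sakata and Wakasugi
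\cite{SW} for general $n$. The series we use for it comes from Riesz \cite{Ri}.
Pointwise kernel bounds in low dimensions are exploited in \cite{NN,FG,GK}.
Theorem \ref{thm:lwp} is a localized form of the Strichartz theory of Lindblad
and Sogge \cite{LS}. Morrey data for \eqref{eq:heat} were treated by Kozono and
Yamazaki \cite{KY}, and the supersolution in Lemma \ref{lem:heat} (iii) is of
the type used in \cite{We,RS}. The idea of avoiding the singularity of $\cN$ by
keeping the solution away from zero is borrowed from Cazenave and Naumkin
\cite{CN}.

Section \ref{sec:pre} contains the linear estimates and auxiliary lemmas. In
Section \ref{sec:ex} we prove Theorems \ref{thm:lwp}, \ref{thm:comp} (i) and
\ref{thm:gwp}, and in Section \ref{sec:pos} Theorems \ref{thm:comp} (ii) and
\ref{thm:pos}. The kernel estimates and a chain rule are proved in the
appendices.

\subsection{Notations}
We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$.
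The open ball of radius $R$ about $x$ is $B_R(x)$, and $B_R=B_R(0)$. We put
$\langle x\rangle=(1+|x|^2)^{1/2}$, $G_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ and
$e^{t\Delta}g=G_t*g$. The conjugate exponent of $m$ is $m'$, and
$B^\sigma_{m,b}$ is the inhomogeneous Besov space. Besides $\chi$, we fix
$\zeta\in C_0^\infty(B_1)$ with $\int\zeta=1$, and $\psi\in C_0^\infty(B_4)$
with $\psi=1$ on $B_3$. For cut-off functions, a subscript $x$ denotes
translation by $x$. The linear flow is
\[
S(t)(f,g)=\big((\partial_t+1)\cD(t)f+\cD(t)g,\ \cD(t)\Delta f+\partial_t\cD(t)g\big).
\]

\subsection{Basic facts}
The following will be used freely.
\begin{enumerate}
\item For $g\ge0$ and $0<t\le t'$,
\begin{equation}\label{eq:G}
e^{t\Delta}g\le(t'/t)^{n/2}e^{t'\Delta}g,\qquad (e^{t\Delta}g)^p\le e^{t\Delta}g^p.
\end{equation}
For $0<k<n$, one has
$e^{t\Delta}\langle\cdot\rangle^{-k}(x)\sim(1+t+|x|^2)^{-k/2}$.

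\item We have $f=\int\zeta_yf\,dy$ and
$\|\zeta_yf\|_{H^\sigma}\lesssim[f]_\sigma(y)$, because $\zeta_y=\zeta_y\chi_y$.
Hence, for fixed $\varphi\in C_0^\infty(B_R)$,
\begin{equation}\label{eq:loc}
\|\varphi_xf\|_{H^\sigma}\lesssim\int_{B_{R+1}(x)}[f]_\sigma(y)\,dy
\lesssim e^\Delta[f]_\sigma(x).
\end{equation}

\item (See \cite{Tr}.) We have $B^\sigma_{m,2}\subset B^{\tilde\sigma}_{\tilde m,2}$
if $m\le\tilde m$ and $\sigma-\frac nm\ge\tilde\sigma-\frac n{\tilde m}$. For
$2\le m<\infty$, $B^0_{m,2}\subset L^m$ and $L^{m'}\subset B^0_{m',2}$. Let
$D_yf=f(\cdot+y)-f$. For $1\le m,b\le\infty$ and an integer $N>\sigma>0$,
\begin{equation}\label{eq:diff}
\|f\|_{B^\sigma_{m,b}}\sim\|f\|_{L^m}
+\big\||y|^{-\sigma}\|D_y^Nf\|_{L^m}\big\|_{L^b(B_1,\,|y|^{-n}dy)} .
\end{equation}

\item (See \cite{QS}.) Suppose that $\bar h\ge0$ is bounded on $[0,T]\times\R^n$
and $\bar h(t)\ge e^{t\Delta}g+\int_0^te^{(t-\tau)\Delta}\bar h(\tau)^pd\tau$.
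Then $T_H(g)>T$, and the solution of \eqref{eq:heat} satisfies $h\le\bar h$. We
call $\bar h$ a supersolution. In particular, $T_H$ is nonincreasing in $g$.
\end{enumerate}

\section{Preliminaries}\label{sec:pre}

The two propositions below are proved in Appendix \ref{app:lin}.

\begin{proposition}[Upper bound]\label{prop:up}
For $s\in\R$ and $t\ge0$, the pointwise estimates
\[
[\cD(t)f]_s\lesssim e^{3(t+1)\Delta}[f]_{s-1},\qquad
\lnorm{S(t)V}\lesssim e^{3(t+1)\Delta}\lnorm{V}
\]
hold, with constants depending only on $n$ and $s$.
\end{proposition}

\begin{proposition}[Lower bound]\label{prop:low}
Let $\phi_1>0$ be smooth, with $|\partial^\alpha\phi_1|\le C_\alpha\phi_1$ for
all $\alpha$. There are $L\ge1$ and $c>0$ such that $\phi=\phi_1(\cdot/L)$
satisfies, for all $t\ge0$,
\[
\cD(t)\phi\ge c\min\{t,1\}\,e^{t\Delta/2}\phi,\qquad
(\partial_t+1)\cD(t)\phi\ge c\,e^{t\Delta/2}\phi .
\]
\end{proposition}

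Next we recall the Strichartz estimates. For $n\ge2$, call $(\alpha,\beta)$ a
Strichartz pair if $2<\alpha\le\infty$, $2\le\beta<\infty$ and
$\frac1\alpha=\frac{n-1}2(\frac12-\frac1\beta)$. Put
$\gamma_\alpha=\frac{n+1}{(n-1)\alpha}$.

\begin{lemma}\label{lem:Str}
Let $s\in\R$ and $0<T\le1$, and let $(\alpha,\beta)$,
$(\tilde\alpha,\tilde\beta)$ be Strichartz pairs. The solution of
$\partial_t^2v-\Delta v+\partial_tv=F$ on $[0,T]$ with data $V_0$ satisfies
\[
\|(v,\partial_tv)\|_{C([0,T];\cH^s)}+\|v\|_{L^\alpha_tB^{s-\gamma_\alpha}_{\beta,2}}
\lesssim\|V_0\|_{\cH^s}
+\|F\|_{L^{\tilde\alpha'}_tB^{s-1+\gamma_{\tilde\alpha}}_{\tilde\beta',2}} .
\]
\end{lemma}

\begin{proof}
For the undamped equation and homogeneous spaces, this is
\cite[Proposition 3.1]{GV}. As $T\le1$, the low frequencies are controlled by
Bernstein's inequality. The damping term is a source in $L^1_tH^{s-1}$, which
corresponds to the pair $(\infty,2)$, and is absorbed by Gronwall's inequality.
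\end{proof}

Put $(\kappa,\tilde\kappa)=(\frac{2(n+1)}{n-1},\frac{2(n+1)}{n+3})$ for $n\ge2$,
and $(\kappa,\tilde\kappa)=(p,1)$ for $n=1$. Then $\kappa\le\rho$ and
$\frac1\kappa+\frac{p-1}\rho\le\frac1{\tilde\kappa}$. For $T\le1$,
\begin{equation}\label{eq:Str0}
\Big\|\int_0^t\cD(t-\tau)F(\tau)\,d\tau\Big\|_{L^\kappa((0,T)\times\R^n)}
\lesssim\|F\|_{L^{\tilde\kappa}((0,T)\times\R^n)} .
\end{equation}
For $n\ge2$ this is Lemma \ref{lem:Str} with $s=1/2$, since $(\kappa,\kappa)$ is
a Strichartz pair, $\gamma_\kappa=1/2$ and $\tilde\kappa=\kappa'$. For $n=1$ it
holds because the kernel of $\cD(t)$ is bounded and supported in $[-t,t]$.

The following chain rule is a variant of \cite[Lemma 3.4]{GOV}. A proof is given
in Appendix \ref{app:chain}.

\begin{lemma}\label{lem:chain}
Let $0<\sigma<p$; in case \textup{(a)} of Definition \ref{def:adm}, any
$\sigma>0$ is allowed. Let $m,m_1,m_2\in[1,\infty]$ satisfy
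$\frac1m\ge\frac1{m_1}+\frac{p-1}{m_2}$. Then, for $v$ supported in
$\overline{B_5}$,
\[
\|\cN(v)\|_{B^\sigma_{m,2}}\lesssim\|v\|_{B^\sigma_{m_1,2}}\|v\|_{L^{m_2}}^{p-1}.
\]
\end{lemma}

Finally, we record three elementary properties of \eqref{eq:heat}.

\begin{lemma}\label{lem:heat}
Let $0\le g\in L^\infty$ and let $h$ solve \eqref{eq:heat}.
\begin{itemize}
\item[(i)] If $\tau\ge0$, $t>0$ and $\tau+t<T_H(g)$, then
$e^{t\Delta}h(\tau)\le((p-1)t)^{-1/(p-1)}$.
\item[(ii)] There is $\delta_1=\delta_1(p)>0$ such that $g\le\delta_1$ implies
$T_H(g)>1$ and $h(1)\le e^\Delta(g+2g^p)$.
\item[(iii)] Let $1<q\le p$. There is $\delta_2=\delta_2(p,q)>0$ such that, if
$(e^{t\Delta}g^q)^{1/q}\le\delta_2t^{-1/(p-1)}$ for all $t>0$, then
$T_H(g)=\infty$ and $h(t)\le2(e^{t\Delta}g^q)^{1/q}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $y(\sigma)=e^{(t-\sigma)\Delta}h(\tau+\sigma)(x)$ is finite on
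$[0,t]$ and satisfies $y'\ge y^p$ by Jensen's inequality. Integrating gives the
bound on $y(0)$.

(ii) Let $(1+2\delta_1^{p-1})^p\le2$ and $\bar h(t)=e^{t\Delta}(g+2tg^p)$. Then
$\bar h(\tau)^p\le2e^{\tau\Delta}g^p$ for $\tau\le1$, so $\bar h$ is a
supersolution on $[0,1]$.

(iii) Put $z(t)=e^{t\Delta}g^q$. Then $e^{t\Delta}g\le z(t)^{1/q}$, and
\[
\int_0^te^{(t-\tau)\Delta}z(\tau)^{p/q}d\tau
\le z(t)\int_0^t\big(\delta_2\tau^{-\frac1{p-1}}\big)^{p-q}d\tau
\le\frac{p-1}{q-1}\,\delta_2^{p-1}z(t)^{1/q}.
\]
Hence $2z^{1/q}$ is a supersolution if $2^p\frac{p-1}{q-1}\delta_2^{p-1}\le1$.
\end{proof}

\section{Local and global existence}\label{sec:ex}

We first prove uniqueness in backward light cones. It holds for all $n$ and $p$.

\begin{lemma}\label{lem:uniq}
Let $u,v\in L^\rho_\loc([0,T)\times\R^n)$ be solutions whose data agree on
$B_R(x_0)$. Then $u=v$ on $\Gamma=\{(t,x):0\le t<T,\ |x-x_0|<R-t\}$.
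\end{lemma}

\begin{proof}
Suppose that $u=v$ on $\Gamma\cap\{t<t_1\}$, where $0\le t_1<T$. Let
$\Gamma'=\Gamma\cap\{t_1<t<t_2\}$ with $t_2<\min\{T,t_1+1\}$. By the support
property of $\cD$, on $\Gamma'$ we have
\[
u-v=\int_{t_1}^t\cD(t-\tau)\big[\mathbf 1_{\Gamma'}(\cN(u)-\cN(v))\big](\tau)\,d\tau .
\]
By \eqref{eq:Str0} and H\"older's inequality,
\[
\|u-v\|_{L^\kappa(\Gamma')}\le
C_R\big\||u|+|v|\big\|_{L^\rho(\Gamma')}^{p-1}\|u-v\|_{L^\kappa(\Gamma')}<\infty .
\]
Thus $u=v$ on $\Gamma'$ if $t_2-t_1$ is small. The lemma follows by continuation.
\end{proof}

\begin{lemma}\label{lem:cpt}
Let $s$ be admissible. There are $\theta,\delta_0>0$ with the following
property. If $V_0\in\cH^s$ is supported in $B_4$, $0<T\le1$ and
$T^\theta\|V_0\|_{\cH^s}^{p-1}\le\delta_0$, then there is a solution
$v\in L^\rho((0,T)\times\R^n)$ with data $V_0$. Moreover,
$V=(v,\partial_tv)\in C([0,T];\cH^s)$ and
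\[
\|V(t)-S(t)V_0\|_{\cH^s}\lesssim\|V_0\|_{\cH^s}^p\qquad(0\le t\le T).
\]
\end{lemma}

\begin{proof}
All functions below are supported in $\{0\le t\le T,\ |x|\le4+t\}$. We shall
choose a solution space $Z$ and a source space $Y$, covered by Lemma
\ref{lem:Str} (by the energy estimate if $n=1$), such that for some $\theta>0$
\begin{equation}\label{eq:claim}
\|v\|_{L^\rho_{t,x}}^{p-1}\lesssim T^\theta\|v\|_Z^{p-1},\qquad
\|\cN(v)\|_Y\lesssim T^\theta\|v\|_Z^p .
\end{equation}

\noindent\textbf{(Step 1)} Let $n=1$. Take $Z=L^\infty_tH^s$ and
$Y=L^1_tH^{s-1}$. Since $s>s_*$, we have $H^s\subset L^p(B_5)$, which gives the
first estimate. The second follows from
$\|\cN(v)\|_{H^{s-1}}\lesssim\|v\|_{H^s}^p$. For $s<1/2$ this is a consequence
of $L^1\subset H^{s-1}$, and for $1/2\le s\le1$ of $H^s\subset L^{2p}$. For
$s>1$ it is Lemma \ref{lem:chain} with $m=m_1=2$ and $m_2=\infty$.

\noindent\textbf{(Step 2)} Let $n\ge2$ and
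$Z_0=L^\infty_tH^s\cap L^\kappa_tB^{s-1/2}_{\kappa,2}$. Since
$s_*=\frac n2-\frac{n+1}\rho$, we can choose $\rho_1\in(\rho,\infty)$ with
$s\ge\frac n2-\frac{n+1}{\rho_1}$. Put $\vartheta=\kappa/\rho_1$ and
$\frac1b=\frac\vartheta\kappa+\frac{1-\vartheta}2$. By interpolation,
$Z_0\subset L^{\rho_1}_tB^{s-\vartheta/2}_{b,2}$. We have $b\le\rho_1$ and
\[
s-\frac\vartheta2-\frac nb+\frac n{\rho_1}=s-\frac n2+\frac{n+1}{\rho_1}\ge0 .
\]
Hence $Z_0\subset L^{\rho_1}_{t,x}$. By H\"older's inequality, the first
estimate in \eqref{eq:claim} holds for any $Z\subset Z_0$.

In cases (a) and (b), take $Z=Z_0$ and $Y=L^{\kappa'}_tB^{s-1/2}_{\kappa',2}$.
Since $\frac1\kappa+\frac{p-1}{\rho_1}<\frac1{\kappa'}$, Lemma \ref{lem:chain}
and H\"older's inequality in $t$ give
\[
\|\cN(v)\|_Y\lesssim T^\theta\|v\|_{L^\kappa_tB^{s-1/2}_{\kappa,2}}
\|v\|_{L^{\rho_1}_{t,x}}^{p-1}\lesssim T^\theta\|v\|_Z^p .
\]

\noindent\textbf{(Step 3)} It remains to treat case (c) with $s\ge p+\frac12$.
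As $(p-1)(\frac n2-s)<2$, there is $\alpha\in(p,\infty)$ with
$(p-1)(\frac n2-s)<1+\frac p\alpha$. Since $n\ge4$ and $\alpha>2$, there is a
Strichartz pair $(\alpha,\beta)$. It satisfies $\gamma_\alpha<1$ and
$\frac n\beta+\gamma_\alpha=\frac n2-\frac1\alpha$. Take
$Z=Z_0\cap L^\alpha_tB^{s-\gamma_\alpha}_{\beta,2}$ and $Y=L^1_tH^{s-1}$, and
define $m_1,m_2\in(2,\infty)$ by
\[
\frac n{m_1}=\frac n2-1-\frac1\alpha,\qquad \frac{(p-1)n}{m_2}=1+\frac1\alpha .
\]
Then $\frac1{m_1}+\frac{p-1}{m_2}=\frac12$ and
\[
s-\gamma_\alpha-\frac n\beta=s-1-\frac n{m_1}>-\frac n{m_2}.
\]
So $B^{s-\gamma_\alpha}_{\beta,2}$ is embedded in $B^{s-1}_{m_1,2}$ and in
$L^{m_2}(B_5)$. Lemma \ref{lem:chain} with $\sigma=s-1<p$ yields
$\|\cN(v)\|_Y\lesssim T^{1-p/\alpha}\|v\|_Z^p$. This proves \eqref{eq:claim}.

\noindent\textbf{(Step 4)} Consider the functions with the above support and
$\|v\|_Z\le C_1\|V_0\|_{\cH^s}$, where $C_1$ is a large constant. This set is
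complete for the $L^\kappa_{t,x}$ distance, by lower semicontinuity of the norm
of $Z$. Let $\Psi(v)$ be the right-hand side of \eqref{eq:sol}. By the linear
estimates, \eqref{eq:Str0} and \eqref{eq:claim},
\begin{align*}
\|\Psi(v)\|_Z&\le C\|V_0\|_{\cH^s}+CT^\theta\|v\|_Z^p,\\
\|\Psi(v)-\Psi(\tilde v)\|_{L^\kappa_{t,x}}
&\le CT^\theta(\|v\|_Z+\|\tilde v\|_Z)^{p-1}\|v-\tilde v\|_{L^\kappa_{t,x}} .
\end{align*}
For small $\delta_0$, $\Psi$ is therefore a contraction of this set. The
continuity of $V$ and the bound on $V(t)-S(t)V_0$ follow from the linear
estimate with $F=\cN(v)\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
Let $U_0=(u_0,u_1)$. By \eqref{eq:loc},
$\|\psi_yU_0\|_{\cH^s}\lesssim e^\Delta a(y)\le\|a\|_{L^\infty}$. Lemma
\ref{lem:cpt} gives solutions $v^y$ with data $\psi_yU_0$ on a common interval
$[0,T]$, where $T\le1$ depends only on $\|a\|_{L^\infty}$. Set $u=v^y$ on
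\[
\Gamma_y=\{(t,x):0\le t\le T,\ |x-y|<3-t\}.
\]
The set $\Gamma_y\cap\Gamma_{y'}$ is a union of backward cones whose bases lie
in $B_3(y)\cap B_3(y')$. So this definition is consistent, by Lemma
\ref{lem:uniq}. By the support property of $\cD$, $u$ is a solution. Since
$\Gamma_y\supset[0,T]\times B_2(y)$, Lemma \ref{lem:cpt} and \eqref{eq:G} give
\begin{equation}\label{eq:step}
\lnorm{U(t)-S(t)U_0}\lesssim(e^\Delta a)^p\le e^\Delta a^p\qquad(0\le t\le T).
\end{equation}
With Proposition \ref{prop:up}, this shows that $\lnorm{U(t)}$ is bounded on
$[0,T]\times\R^n$. Repeating the construction gives the maximal solution and the
blow-up alternative. Uniqueness follows from Lemma \ref{lem:uniq}.
\end{proof}

The proof also provides $\delta=\delta(n,p,s)\in(0,1]$ such that
\eqref{eq:step} holds with $T=1$ whenever $\|a\|_{L^\infty}\le\delta$.

\begin{proof}[Proof of Theorem \ref{thm:comp} \textup{(i)}]
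\textbf{(Step 1)} Put $a_j=\lnorm{U(j)}$ for integers $j\ge0$. Let $l\ge0$, and
suppose that $a_j$ is defined and $a_j\le\delta$ for all $j<l$. Then
$T_{\max}>l$ and
\[
U(l)=S(l)U_0+\sum_{j<l}S(l-1-j)R_j,\qquad R_j=U(j+1)-S(1)U(j).
\]
By \eqref{eq:step}, $\lnorm{R_j}\lesssim e^\Delta a_j^p$. Proposition
\ref{prop:up} and \eqref{eq:G} give
\begin{equation}\label{eq:rec}
\begin{aligned}
a_l&\lesssim e^{3(l+1)\Delta}a+\sum_{j<l}e^{(3(l-j)+1)\Delta}a_j^p,
\quad\text{and hence}\\
a_l&\le C_1\Big(e^{4(l+1)\Delta}a+\sum_{j<l}e^{4(l-j)\Delta}a_j^p\Big),
\end{aligned}
\end{equation}
with $C_1$ independent of $l$.

\noindent\textbf{(Step 2)} Let $b=(4(p-1))^{-1/(p-1)}$. Choose $\lambda>0$ with
$\lambda b\le\delta$ and $C_1\lambda^{p-1}\le4$, and put $A=C_1/\lambda$. Let
$h$ solve \eqref{eq:heat} with $g=Aa$, and write $T_H=T_H(Aa)$. For
$4(l+1)<T_H$, set $H_l=e^{4\Delta}h(4l)$. Lemma \ref{lem:heat} (i) gives
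$H_l\le b$.

For $j<l$ and $4j\le\tau\le4j+4$, we have $h(\tau)\ge e^{(\tau-4j)\Delta}h(4j)$.
By Jensen's inequality, $e^{(4j+4-\tau)\Delta}h(\tau)^p\ge H_j^p$. Inserting
this in the Duhamel formula for $h$, we obtain
\begin{equation}\label{eq:recH}
H_l\ge Ae^{4(l+1)\Delta}a+4\sum_{j<l}e^{4(l-j)\Delta}H_j^p .
\end{equation}

\noindent\textbf{(Step 3)} By \eqref{eq:rec}, \eqref{eq:recH} and induction on
$l$,
\[
a_l\le\lambda H_l\le\delta\qquad\text{whenever }4(l+1)<T_H .
\]
For each such $l$ we get $T_{\max}>l+1$. Therefore $T_{\max}\ge\frac14T_H-1$.

Finally, let $l\le t<l+1$ and $4t+12<T_H$. Using \eqref{eq:step}, Proposition
\ref{prop:up}, \eqref{eq:G} and $a_l\le1$, we find
\[
\lnorm{U(t)}\lesssim e^{6\Delta}a_l+e^\Delta a_l^p\lesssim e^{8\Delta}a_l
\lesssim e^{(4(t-l)+12)\Delta}h(4l)\le h(4t+12).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
By \eqref{eq:loc} with $\varphi=\chi$, we have $\|a\|_{L^\infty}\lesssim M_q(a)$.
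For $t\ge1$, cover $\R^n$ by balls of radius $\sqrt t$ with bounded overlap and
sum the Gaussian weights. Together, these give
\[
(e^{t\Delta}a^q)^{1/q}\lesssim(1+t)^{-\frac1{p-1}}M_q(a)\qquad(t>0).
\]
If $\varepsilon_0$ is small, Lemma \ref{lem:heat} (iii) applies to $g=Aa$. The
first assertion now follows from Theorem \ref{thm:comp} (i).

If $p\ge1+2r/n$, take $q=\min\{p,r\}$. Since $\frac2{p-1}\le\frac nr$,
H\"older's inequality gives $M_q(a)\lesssim\|a\|_{L^r}$. The
$L^{r/q}$-$L^{\ell/q}$ estimate for the heat semigroup then yields
\eqref{eq:decay}.
\end{proof}

\section{Lifespan for nonnegative data}\label{sec:pos}

\begin{proof}[Proof of Theorem \ref{thm:comp} \textup{(ii)}]
Fix an integer $J\ge0$ with $2J+3<T$. It suffices to prove that $\mu$ is bounded
and $T_H(c_0\mu)>J+1$. All constants below depend only on $n$ and $p$.

\noindent\textbf{(Step 1)} We obtain a local bound by the test function method,
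as in \cite{Zh}. Let $\eta\in C_0^\infty((-1,2))$ satisfy $0\le\eta\le1$ and
$\eta=1$ on $[-\frac12,\frac32]$. For $y\in\R^n$ and an integer
$0\le j\le2J+1$, put $\varphi(t,x)=(\eta(t-j)\chi_y(x))^N$, where $N\ge2p'$ is
an integer. Then $\partial_t\varphi(0)=0$, and \eqref{eq:sol} implies
\[
\iint|u|^p\varphi+\int\varphi(0)\,d(u_0+u_1)
=\iint u\,(\partial_t^2-\partial_t-\Delta)\varphi
\le C\iint|u|\varphi^{1/p}.
\]
By Young's inequality,
\begin{equation}\label{eq:apriori}
\int_j^{j+1}\!\!\int_{B_1(y)}|u|^p\,dx\,dt\le C,\qquad (u_0+u_1)(B_1(y))\le C .
\end{equation}
In particular, $\mu$ is bounded.

\noindent\textbf{(Step 2)} Let $\phi$ be given by Proposition \ref{prop:low}
with $\phi_1=e^{-\langle x\rangle}$, normalized so that $\int\phi=1$. Put
\[
b=\phi*(u_0+u_1),\qquad F(\tau)=\phi*|u(\tau)|^p .
\]
Then $\mu\lesssim b$, and $\int_j^{j+1}F(\tau,x)\,d\tau\le C$ by
\eqref{eq:apriori}.

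We test \eqref{eq:sol} against $\phi(x-\cdot)$. This is justified by cutting off
$\phi$ and using dominated convergence. Indeed, \eqref{eq:apriori} holds, and on
bounded time intervals $\cD(t)$ and $\partial_t\cD(t)$ map the truncations of
$\phi$ to functions bounded by $C\phi$ (see Appendix \ref{app:lin}). Since
$u_0$, $u_1$ and $|u|^p$ are nonnegative, Proposition \ref{prop:low} gives, for
almost every $t\in(1,2J+2)$,
\[
\phi*u(t)\ge z(t):=c\,e^{t\Delta/2}b+c\int_0^{t-1}e^{(t-\tau)\Delta/2}F(\tau)\,d\tau .
\]
By Jensen's inequality, $F(t)\ge z(t)^p$ for these $t$. The function $z$ is
defined for $1\le t\le2J+3$, and $z(t')\ge e^{(t'-t)\Delta/2}z(t)$ for $t'\ge t$.

\noindent\textbf{(Step 3)} Set $y_j=e^\Delta z(2j+1)$ for $0\le j\le J+1$. Let
$j\le J$ and $t=2j+1$. For almost every $\tau\in(t,t+1)$,
\[
e^{(t+2-\tau)\Delta/2}F(\tau)
\ge e^{(t+2-\tau)\Delta/2}\big(e^{(\tau-t)\Delta/2}z(t)\big)^p\ge y_j^p .
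\]
We integrate this over $\tau\in(t,t+1)$ and draw two conclusions. First, by
\eqref{eq:G},
\[
y_j^p\lesssim e^\Delta\int_t^{t+1}F(\tau)\,d\tau\le C,
\]
so that $y_j\le C_2$. Second, $z(t+2)\ge e^\Delta z(t)+cy_j^p$, and therefore
\begin{equation}\label{eq:recy}
y_{j+1}\ge e^\Delta(y_j+cy_j^p).
\end{equation}
Also $y_0=c\,e^{3\Delta/2}b\gtrsim b\gtrsim\mu$, because
$e^{3\Delta/2}\phi\gtrsim\phi$.

\noindent\textbf{(Step 4)} Choose $\lambda>0$ with $\lambda C_2\le\delta_1$ and
$2\lambda^{p-1}\le c$, and then $c_0$ with $c_0\mu\le\lambda y_0$. Let $h$ solve
\eqref{eq:heat} with $g=c_0\mu$. Suppose that $j\le J$ and
$h(j)\le\lambda y_j$. By Lemma \ref{lem:heat} (ii) and \eqref{eq:recy}, $h$
exists beyond time $j+1$, and
\[
h(j+1)\le e^\Delta(\lambda y_j+2\lambda^py_j^p)\le\lambda y_{j+1}.
\]
By induction, $T_H(c_0\mu)>J+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Let $L$ be given by Proposition \ref{prop:low} with
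$\phi_1=\langle x\rangle^{-k}$. Put $s=n+1$ and $w(t,x)=(1+t+|x|^2)^{-k/2}$.

\noindent\textbf{(Step 1)} We claim that
\begin{equation}\label{eq:w}
\int_0^te^{3(t-\tau+1)\Delta}w(\tau)^p\,d\tau\lesssim\langle t\rangle^\omega w(t).
\end{equation}
Fix $q\in(1,p]$ with $kq<n$. Since
$w(\tau)^q\sim e^{\tau\Delta}\langle\cdot\rangle^{-kq}$, we have
$e^{3(t-\tau+1)\Delta}w(\tau)^q\sim w(t)^q$ for $0\le\tau\le t$. So the
left-hand side of \eqref{eq:w} is bounded by a multiple of
\[
w(t)\,(1+t)^{-\frac k2(q-1)}\int_0^t(1+\tau)^{-\frac k2(p-q)}d\tau .
\]
The factor after $w(t)$ is $O((1+t)^{1-\frac k2(p-1)})$ if $\frac k2(p-q)<1$,
and is bounded otherwise. This proves \eqref{eq:w}.

\noindent\textbf{(Step 2)} Let $u^0$ be the linear solution with data
$\varepsilon(\phi,\phi)$. Propositions \ref{prop:up} and \ref{prop:low} give
$u^0\ge2c_1\varepsilon w$ and $[u^0]_s\lesssim\varepsilon w$, for some $c_1>0$.
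Define
\begin{gather*}
X=\{u\in C([0,T);L^2_\loc):\ [u(t)-u^0(t)]_s\le\eta_1\varepsilon w(t)
\text{ for all }t\},\\
d(u,v)=\sup_{t,x}\frac{[u(t)-v(t)]_0(x)}{w(t,x)} .
\end{gather*}
The metric space $(X,d)$ is complete, by weak compactness in $H^s$. By the
Sobolev inequality, we can fix $\eta_1$ so small that
$c_1\varepsilon w\le u\le C\varepsilon w$ for all $u\in X$.

Let $u\in X$ and fix $(t,x)$. On $B_3(x)$, the function
$u(t,\cdot)/(\varepsilon w(t,x))$ is bounded in $H^s$ and takes values in a
fixed compact subset of $(0,\infty)$. There $\cN$ is smooth and homogeneous of
degree $p$. The standard composition estimate in $H^s$, $s>n/2$, and the mean
value theorem give, for $u,v\in X$,
\[
[\cN(u)]_{s-1}\lesssim(\varepsilon w)^p,\qquad
[\cN(u)-\cN(v)]_0\lesssim(\varepsilon w)^{p-1}[u-v]_0 .
\]
Let $\Psi(u)$ be the right-hand side of \eqref{eq:sol}. By Proposition
\ref{prop:up} and \eqref{eq:w},
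\begin{align*}
[\Psi(u)-u^0]_s&\le C\big(\eta+\varepsilon^{p-1}\langle T\rangle^\omega\big)\varepsilon w,\\
d(\Psi(u),\Psi(v))&\le C\varepsilon^{p-1}\langle T\rangle^\omega d(u,v).
\end{align*}
Hence $\Psi$ is a contraction of $X$ if $\eta$ and $c$ are small. When
$\omega=0$, we may take $T=\infty$. The fixed point is bounded, so Lemma
\ref{lem:uniq} gives uniqueness.

\noindent\textbf{(Step 3)} Let $\cN(u)=|u|^p$ and $\omega>0$. For small $\eta$,
the Sobolev inequality gives $u_0,u_1\ge\varepsilon\phi/2$, so
$\mu\gtrsim\varepsilon\langle x\rangle^{-k}$. Lemma \ref{lem:heat} (i) at $x=0$
yields $\varepsilon(1+t)^{-k/2}\lesssim t^{-1/(p-1)}$ for $t<T_H(c_0\mu)$. As
$\varepsilon\le1$, it follows that
$T_H(c_0\mu)\lesssim\varepsilon^{-(p-1)/\omega}$. Theorem \ref{thm:comp} (ii)
completes the proof.
\end{proof}

\appendix

\section{Proofs of Propositions \ref{prop:up} and \ref{prop:low}}\label{app:lin}

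Let $I_\nu$ denote the modified Bessel function. By the classical formula for
the one-dimensional telegraph equation, the symbol of $\cD(t)$ equals
\[
e^{-t/2}\int_0^tI_0\big(\tfrac12\sqrt{t^2-\sigma^2}\big)\cos(\sigma|\xi|)\,d\sigma,
\qquad I_0\big(\tfrac12\sqrt z\big)=\sum_{j\ge0}\frac{z^j}{16^j(j!)^2}.
\]
Put $\nu=\frac{n-1}2$. For $j>n$, integration over the hyperplanes orthogonal to
$\xi$ gives
\[
\int_{|x|<t}(t^2-|x|^2)^{j-\nu}e^{-ix\cdot\xi}dx
=\frac{2\pi^\nu\Gamma(j+1-\nu)}{j!}\int_0^t(t^2-\sigma^2)^j\cos(\sigma|\xi|)\,d\sigma .
\]
Therefore $\cD(t)f=\cW(t)f+K_t*f$, where
\begin{align*}
\cW(t)&=e^{-t/2}\int_0^tP(t^2-\sigma^2)\cos(\sigma|\nabla|)\,d\sigma,
& P(z)&=\sum_{j=0}^n\frac{z^j}{16^j(j!)^2},\\
K_t(x)&=e^{-t/2}\Phi(t^2-|x|^2),
& \Phi(z)&=\frac1{2\pi^\nu}\sum_{j>n}\frac{z_+^{j-\nu}}{16^jj!\,\Gamma(j+1-\nu)} .
\end{align*}
Both parts have kernels supported in $\{|x|\le t\}$.

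\begin{lemma}\label{lem:K}
For $t\ge0$ and $x\in\R^n$,
\[
K_t+|\nabla K_t|+|\partial_tK_t|\lesssim G_{2(t+1)},\qquad
(\partial_t+1)K_t\ge\tfrac12K_t\ge0 .
\]
Moreover, $K_t(x)\gtrsim G_{t/2}(x)$ for $t\ge2$ and $|x|\le t/2$.
\end{lemma}

\begin{proof}
The function $\Phi$ is $C^1$, with $\Phi,\Phi'\ge0$, and $\Phi>0$ on
$(0,\infty)$. This gives the second inequality. Up to finitely many powers of
$\lambda$, the functions $\Phi(\lambda^2)$ and $\Phi'(\lambda^2)$ are positive
multiples of $\lambda^{-\nu}I_{-\nu}(\lambda/2)$ and
$\lambda^{-\nu-1}I_{-\nu-1}(\lambda/2)$, respectively. For every real order
$\alpha$, $I_\alpha(y)=(2\pi y)^{-1/2}e^y(1+o(1))$ as $y\to\infty$. Hence
\[
\Phi(\lambda^2)+\langle\lambda\rangle\Phi'(\lambda^2)
\lesssim\langle\lambda\rangle^{-n/2}e^{\lambda/2}\quad(\lambda\ge0),\qquad
\Phi(\lambda^2)\gtrsim\lambda^{-n/2}e^{\lambda/2}\quad(\lambda\ge1).
\]
For $|x|<t$, take $\lambda=\sqrt{t^2-|x|^2}$. Then
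\[
\frac{|x|^2}{2t}\le t-\lambda\le\frac{|x|^2}t,\qquad
\langle t\rangle\le\langle\lambda\rangle(1+t-\lambda).
\]
It follows that
\begin{align*}
K_t+|\nabla K_t|+|\partial_tK_t|
&\lesssim\langle t\rangle^{-n/2}(1+t-\lambda)^{\frac n2+1}e^{-(t-\lambda)/2}\\
&\lesssim\langle t\rangle^{-n/2}e^{-|x|^2/8t}\lesssim G_{2(t+1)}(x).
\end{align*}
If $t\ge2$ and $|x|\le t/2$, then $1\le\lambda\le t$, and so
$K_t(x)\gtrsim t^{-n/2}e^{-|x|^2/2t}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:up}]
We first show that, for $\sigma\in\R$ and $g$ supported in $B_1(y)$,
\begin{equation}\label{eq:off}
\|\chi_x\cD(t)g\|_{H^{\sigma+1}}+\|\chi_x\partial_t\cD(t)g\|_{H^\sigma}
\lesssim G_{3(t+1)}(x-y)\|g\|_{H^\sigma}.
\end{equation}
After one integration by parts, the symbol of $\cW(t)$ is
$O(e^{-t/3}\langle\xi\rangle^{-1})$. The symbol of $\partial_t\cW(t)$ is
$O(e^{-t/3})$. Their contributions to \eqref{eq:off} vanish unless
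$|x-y|\le t+3$. In that region $\frac{|x-y|^2}{12(t+1)}\le\frac t{12}+1$, so
$e^{-t/3}\lesssim G_{3(t+1)}(x-y)$.

For the other part, $\chi_x(K_t*g)=\chi_x((\psi_{x-y}K_t)*g)$. Hence
\[
\|\chi_x(K_t*g)\|_{H^{\sigma+1}}\lesssim\|\psi_{x-y}K_t\|_{W^{1,1}}\|g\|_{H^\sigma}
\lesssim\sup_{|z|\le4}G_{2(t+1)}(x-y+z)\,\|g\|_{H^\sigma}.
\]
The supremum is $\lesssim G_{3(t+1)}(x-y)$, because
$|x-y+z|^2\ge\frac23|x-y|^2-2|z|^2$. The term $\partial_tK_t*g$ is estimated in
the same way, with the $L^1$ norm of $\psi_{x-y}\partial_tK_t$. This proves
\eqref{eq:off}.

By the formula for $S(t)$, \eqref{eq:off} implies
\[
\|\chi_xS(t)(\zeta_yV)\|_{\cH^s}\lesssim G_{3(t+1)}(x-y)\lnorm{V}(y).
\]
Integrating in $y$ gives the estimate for $S(t)$. The estimate for $\cD(t)$ is
the case $V=(0,f)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Choose $B\ge1$ with $|\nabla\phi_1|\le B\phi_1$, and put $\delta=B/L$. We assume
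that $\delta\le1/16$. Then
\begin{equation}\label{eq:slow}
e^{-\delta|y|}\phi(x)\le\phi(x+y)\le e^{\delta|y|}\phi(x).
\end{equation}
Until $L$ is fixed in Step 3, all constants are independent of $L$.

\noindent\textbf{(Step 1)} We claim that
\begin{equation}\label{eq:cos}
|\cos(\sigma|\nabla|)\phi-\phi|\lesssim\delta\sigma e^{2\delta\sigma}\phi\qquad(\sigma\ge0).
\end{equation}
Fix $x$ and $\sigma$. Let $\varphi\in C_0^\infty(B_{\sigma+2}(x))$ equal $1$ on
$B_{\sigma+1}(x)$, with derivatives bounded independently of $\sigma$. By finite
speed of propagation and the embedding $H^n\subset L^\infty$,
\[
|\partial_\sigma\cos(\sigma|\nabla|)\phi_1(x)|\lesssim\|\varphi\phi_1\|_{H^{n+1}}
\lesssim(1+\sigma)^{n/2}e^{B\sigma}\phi_1(x)\lesssim e^{2B\sigma}\phi_1(x).
\]
Integrating in $\sigma$ and rescaling by $L$ gives \eqref{eq:cos}.

\noindent\textbf{(Step 2)} By \eqref{eq:cos},
$|\cW(t)\phi|+|\partial_t\cW(t)\phi|\lesssim e^{-t/4}\phi$. For $|y|>t/2$ we have
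$\delta|y|\le|y|^2/8t$ and $|y|^2/4t\ge t/16$. So \eqref{eq:slow} gives
\[
\int_{|y|>t/2}G_{t/2}(y)\phi(x-y)\,dy\lesssim e^{-t/16}\phi(x).
\]
By Lemma \ref{lem:K}, for $t\ge2$ both $\cD(t)\phi$ and
$(\partial_t+1)\cD(t)\phi$ are therefore at least
\[
c_1e^{t\Delta/2}\phi-Ce^{-t/16}\phi .
\]
On the other hand, \eqref{eq:slow} and Jensen's inequality give
$e^{t\Delta/2}\phi\ge e^{-\sqrt{nt}/16}\phi$. Hence there is $t_0\ge2$,
independent of $L$, such that both inequalities of the proposition hold for
$t\ge t_0$ with the constant $c_1/2$.

\noindent\textbf{(Step 3)} By \eqref{eq:cos}, we can fix $L$ so large that
$\cos(\sigma|\nabla|)\phi\ge\phi/2$ for $0\le\sigma\le t_0$. Note that $P\ge1$
and $P'\ge0$ on $[0,\infty)$, and that $P(0)=1$. For $t\le t_0$ we obtain
\[
\cW(t)\phi\ge\tfrac12te^{-t/2}\phi,\qquad
(\partial_t+1)\cW(t)\phi\ge\tfrac12e^{-t/2}\phi .
\]
The contributions of $K_t$ are nonnegative by Lemma \ref{lem:K}. Finally,
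$e^{t\Delta/2}\phi\lesssim\phi$ for $t\le t_0$, by \eqref{eq:slow}. This
completes the proof.
\end{proof}

\section{Proof of Lemma \ref{lem:chain}}\label{app:chain}

By \eqref{eq:diff} and the support condition, we may assume that
$\frac1m=\frac1{m_1}+\frac{p-1}{m_2}$. The $L^m$ norm of $\cN(v)$ is estimated
by H\"older's inequality. For $0<\theta\le1$, define
$\frac1{m(\theta)}=\frac\theta{m_1}+\frac{1-\theta}{m_2}$. H\"older's
inequality on each dyadic block gives
\begin{equation}\label{eq:int}
\|v\|_{B^{\theta\sigma}_{m(\theta),2/\theta}}
\lesssim\|v\|_{B^\sigma_{m_1,2}}^\theta\|v\|_{L^{m_2}}^{1-\theta}.
\end{equation}

Let $\ell$ be the largest integer less than $p$. The function $\cN^{(\ell)}$ is
globally H\"older continuous of order $p-\ell$. Hence, uniformly in $b,z\in\R$,
\[
\cN(b+z)=\sum_{i=0}^\ell\frac{\cN^{(i)}(b)}{i!}z^i+O(|z|^p),\qquad
|\cN^{(i)}(b)|\lesssim|b|^{p-i}.
\]
In case (a) we take $\ell=p$ instead, and there is no remainder. Fix an integer
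$N>\sigma$, and apply this expansion with $b=v(x)$ and $z=v(x+jy)-b$ for
$0\le j\le N$. We obtain
\[
D_y^N\cN(v)(x)=\sum_{i=1}^\ell\frac{\cN^{(i)}(b)}{i!}D_y^N\big[(v-b)^i\big](x)
+O\Big(\sum_{j<N}|D_yv(x+jy)|^p\Big).
\]

By the Leibniz rule for differences, $D_y^N[(v-b)^i](x)$ is a linear combination
of products of $i$ factors $D_y^{N_l}(v-b)(x+j_ly)$ with $\sum_lN_l=N$. A factor
with $N_l=0$ equals $\sum_{j<j_l}D_yv(x+jy)$. Thus the $i$-th term is bounded by
a finite sum of expressions
\[
|v(x)|^{p-i}\prod_{l=1}^i|D_y^{N_l}v(x+j_ly)|,\qquad N_l\ge1,\quad\sum_lN_l\ge N .
\]
Put $\theta_l=N_l/(N_1+\dots+N_i)$. Then $\sum_l\theta_l=1$ and
$\theta_l\sigma<N_l$. By H\"older's inequality in $x$ and in $y$, together with
\eqref{eq:diff} and \eqref{eq:int}, such an expression contributes at most
\[
C\|v\|_{L^{m_2}}^{p-i}\prod_{l=1}^i\|v\|_{B^{\theta_l\sigma}_{m(\theta_l),2/\theta_l}}
\lesssim\|v\|_{B^\sigma_{m_1,2}}\|v\|_{L^{m_2}}^{p-1}
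\]
to $\|\cN(v)\|_{B^\sigma_{m,2}}$. When the remainder is present, we have
$\sigma/p<1$, so it contributes at most $C\|v\|_{B^{\sigma/p}_{pm,2p}}^p$. Since
$m(1/p)=pm$, \eqref{eq:int} with $\theta=1/p$ gives the same bound. \qed

\begin{thebibliography}{99}

\bibitem{CN} T. Cazenave and I. Naumkin, \emph{Local existence, global
existence, and scattering for the nonlinear Schr\"odinger equation}, Commun.
Contemp. Math. \textbf{19} (2017), 1650038.

\bibitem{CR} W. Chen and M. Reissig, \emph{On the critical exponent and sharp
lifespan estimates for semilinear damped wave equations with data from Sobolev
spaces of negative order}, J. Evol. Equ. \textbf{23} (2023).

\bibitem{CST} W. Chen, T. Sasaki and H. Takamura, \emph{A survey on blow-up for
semilinear damped wave equations: Sharp lifespan estimates under slow decay and
zero moments}, preprint (2026).

\bibitem{DDI} D. V. Duong, T. A. Dao and M. Ikeda, \emph{The critical semilinear
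damped wave equation with a general modulus of continuity: Dini thresholds and
sharp lifespan}, preprint (2026).

\bibitem{Fu} H. Fujita, \emph{On the blowing up of solutions of the Cauchy
problem for $u_t=\Delta u+u^{1+\alpha}$}, J. Fac. Sci. Univ. Tokyo Sect. I
\textbf{13} (1966), 109--124.

\bibitem{FG} K. Fujiwara and V. Georgiev, \emph{Decay estimate for subcritical
semilinear damped wave equations with slowly decreasing data}, arXiv:2503.12140.

\bibitem{GK} V. Georgiev and K. Kita, \emph{Weighted pointwise estimates for the
damped wave equation and global solutions to Nakao's problem in three
dimensions}, arXiv:2611.31881.

\bibitem{GOV} J. Ginibre, T. Ozawa and G. Velo, \emph{On the existence of the
wave operators for a class of nonlinear Schr\"odinger equations}, Ann. Inst. H.
Poincar\'e Phys. Th\'eor. \textbf{60} (1994), 211--239.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Generalized Strichartz inequalities
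for the wave equation}, J. Funct. Anal. \textbf{133} (1995), 50--68.

\bibitem{HKN} N. Hayashi, E. I. Kaikina and P. I. Naumkin, \emph{Damped wave
equation with super critical nonlinearities}, Differential Integral Equations
\textbf{17} (2004), 637--652.

\bibitem{IIOW} M. Ikeda, T. Inui, M. Okamoto and Y. Wakasugi, \emph{$L^p$-$L^q$
estimates for the damped wave equation and the critical exponent for the
nonlinear problem with slowly decaying data}, Commun. Pure Appl. Anal.
\textbf{18} (2019), 1967--2008.

\bibitem{IIW} M. Ikeda, T. Inui and Y. Wakasugi, \emph{Existence of solutions to
the semilinear damped wave equation with non-$L^2$ slowly decaying data:
polynomial nonlinearity case}, arXiv:2505.10768.

\bibitem{IO} R. Ikehata and M. Ohta, \emph{Critical exponents for semilinear
dissipative wave equations in $\R^N$}, J. Math. Anal. Appl. \textbf{269} (2002),
87--97.

\bibitem{Ka} F. Kaabi, \emph{Sharp lifespan for the semilinear damped wave
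equation on $N$-uniform spaces}, preprint (2026).

\bibitem{KY} H. Kozono and M. Yamazaki, \emph{Semilinear heat equations and the
Navier--Stokes equation with distributions in new function spaces as initial
data}, Comm. Partial Differential Equations \textbf{19} (1994), 959--1014.

\bibitem{LaZh} N.-A. Lai and Y. Zhou, \emph{The sharp lifespan estimate for
semilinear damped wave equation with Fujita critical power in higher
dimensions}, J. Math. Pures Appl. \textbf{123} (2019), 229--243.

\bibitem{LN} T.-Y. Lee and W.-M. Ni, \emph{Global existence, large time behavior
and life span of solutions of a semilinear parabolic Cauchy problem}, Trans.
Amer. Math. Soc. \textbf{333} (1992), 365--378.

\bibitem{LiZh} T.-T. Li and Y. Zhou, \emph{Breakdown of solutions to
$\Box u+u_t=|u|^{1+\alpha}$}, Discrete Contin. Dynam. Systems \textbf{1} (1995),
503--520.

\bibitem{LS} H. Lindblad and C. D. Sogge, \emph{On existence and scattering with
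minimal regularity for semilinear wave equations}, J. Funct. Anal. \textbf{130}
(1995), 357--426.

\bibitem{Ma} A. Matsumura, \emph{On the asymptotic behavior of solutions of
semi-linear wave equations}, Publ. Res. Inst. Math. Sci. \textbf{12} (1976),
169--189.

\bibitem{NO} M. Nakao and K. Ono, \emph{Existence of global solutions to the
Cauchy problem for the semilinear dissipative wave equations}, Math. Z.
\textbf{214} (1993), 325--342.

\bibitem{NN} T. Narazaki and K. Nishihara, \emph{Asymptotic behavior of
solutions for the damped wave equation with slowly decaying data}, J. Math.
Anal. Appl. \textbf{338} (2008), 803--819.

\bibitem{Ni} K. Nishihara, \emph{$L^p$-$L^q$ estimates of solutions to the
damped wave equation in 3-dimensional space and their application}, Math. Z.
\textbf{244} (2003), 631--649.

\bibitem{QS} P. Quittner and Ph. Souplet, \emph{Superlinear Parabolic Problems},
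Birkh\"auser, 2007.

\bibitem{Ri} M. Riesz, \emph{L'int\'egrale de Riemann--Liouville et le
probl\`eme de Cauchy}, Acta Math. \textbf{81} (1949), 1--223.

\bibitem{RS} J. C. Robinson and M. Sier\.z\k{e}ga, \emph{Supersolutions for a
class of semilinear heat equations}, Rev. Mat. Complut. \textbf{26} (2013),
341--360.

\bibitem{SW} S. Sakata and Y. Wakasugi, \emph{Movement of time-delayed hot spots
in Euclidean space}, Math. Z. \textbf{285} (2017), 1007--1040.

\bibitem{TY} G. Todorova and B. Yordanov, \emph{Critical exponent for a
nonlinear wave equation with damping}, J. Differential Equations \textbf{174}
(2001), 464--489.

\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{We} F. B. Weissler, \emph{Existence and non-existence of global
solutions for a semilinear heat equation}, Israel J. Math. \textbf{38} (1981),
29--40.

\bibitem{Zh} Q. S. Zhang, \emph{A blow-up result for a nonlinear wave equation
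with damping: the critical case}, C. R. Acad. Sci. Paris S\'er. I Math.
\textbf{333} (2001), 109--114.

\end{thebibliography}

\end{document}
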